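\documentclass[journal,onecolumn,10pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sh}{\mathrm{Sh}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The existence of completely regular codes\\ with covering radius 1 in Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A completely regular code with intersection array $\{b;c\}$ in the Doob graph $D(m,n)$ has eigenvalue $\theta=6m+3n-b-c$; the $1$-perfect codes are the case $c=1$, $\theta=-1$. We prove that the standard necessary conditions for the existence of such a code are sufficient if $\theta\ge-1$, if $b+c\ge K|\theta|^{9+\varepsilon}$, or if $\min(b,c)\ge K|\theta|^{1+\varepsilon}$, where $K$ depends only on $\varepsilon>0$. For every $c$, this settles the existence problem in all Doob graphs and all quaternary Hamming graphs, apart from polynomially many values of $b$.
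\end{abstract}

\section{Introduction}

The Doob graphs are the only distance-regular graphs that share their parameters with a Hamming graph without being one \cite{Egawa}. The linear-programming theory of codes is therefore the same for them as for the quaternary Hamming graphs, while linear constructions are available for only a part of the parameters. A natural class of codes in this setting consists of the completely regular codes with covering radius $1$, also known as perfect $2$-colorings. Such a code has \emph{intersection array} $\{b;c\}$ if each codeword has $b$ neighbors outside the code and each other vertex has $c$ neighbors in it. Its \emph{eigenvalue} $\theta$ is the degree of the graph minus $b+c$. The class contains the $1$-perfect codes ($c=1$, $\theta=-1$), the multifold $1$-perfect codes ($\theta=-1$), and the orthogonal arrays attaining the Bierbrauer--Friedman bound ($\theta=-c$).

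In this paper, we extend Krotov's existence theorem for $1$-perfect codes in Doob graphs \cite{Krotov20} to this class. We show that the standard necessary conditions are sufficient in each of the ranges
\[
\theta\ge-1,\qquad b+c\ge K|\theta|^{9+\varepsilon},\qquad \min(b,c)\ge K|\theta|^{1+\varepsilon}.
\]
The first range has no exceptions and cannot be extended to $\theta=-2$. In the third, the exponent is optimal up to $\varepsilon$. The second covers all feasible eigenvalues once $b$ is polynomially large in $c$. The ranges do not exhaust all parameters; what remains is described in Remark~\ref{r:open}.

Most of what is known about the problem concerns Hamming graphs. For the binary case, Fon-Der-Flaass \cite{FDF} gave a recursive construction in which a step doubles $b+c$ and, in general, lowers $\theta$ by one. It reaches $\theta=-c$ at a length exponential in $c$. Further parameters were found by computer \cite{GK}. Nonbinary versions of the construction are developed in \cite{BKMTV}, where the case $\theta=-c$ is singled out as an open problem. For prime-power alphabets, the parameters of multifold $1$-perfect codes are determined in \cite{KrotovMulti}, and those of additive quaternary codes of covering radius $1$ in \cite{KM}. As far as we know, polynomial bounds of the above kind have not been obtained before, even in the binary case (see Remark~\ref{r:binary}).

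In Doob graphs, Koolen and Munemasa \cite{KoolMun} proved that nontrivial perfect codes have radius $1$ and found the first two examples. After the linear and additive cases had been treated \cite{Krotov16,SHK}, Krotov \cite{Krotov20} showed that $D(m,n)$ has a $1$-perfect code exactly when $6m+3n+1$ is a power of $4$. The closest predecessor of our work is the paper of Bespalov \cite{Bespalov}; see also \cite{BK}. It settles the eigenvalue $-1$ completely. It also shows that every array satisfying the necessary conditions occurs in all Doob graphs of sufficiently large diameter, provided that $n$ is at least $0$, $1$, or $8$, depending on the array. Our theorem contains both results. It removes the extra restriction on $n$ and, within the three ranges, tells exactly which graphs have the code.

\section{Definitions}

The Shrikhande graph $\Sh$ is the Cayley graph on $\ZZ_4^2$ with connecting set $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. The Doob graph $D(m,n)$ is the Cartesian product of $m$ copies of $\Sh$ and $n$ copies of $K_4$. It has diameter $N=2m+n$, degree $3N$, and eigenvalues $3N-4i$, $0\le i\le N$. We allow $m=0$, which gives the Hamming graph $H(N,4)$ on $\FF_4^N$, where $\FF_4=\{0,1,\xi,\xi^2\}$. For every even $k\le N$, the graph has a factor of diameter $k$: take $\min(m,k/2)$ copies of $\Sh$ and complete them with copies of $K_4$.

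We write $\chi_X$ for the indicator of a set or a point $X$, and $X^*=X\setminus\{0\}$. Multisets are identified with their multiplicity functions, and $(\mu\otimes\nu)(v,w)=\mu(v)\nu(w)$.

Let $A$ be the adjacency operator of a Doob graph of diameter $N$, and let $\delta\in\ZZ$. A vertex set $C$ is a \emph{$(c,\delta)$-code} if
\[
(A+\delta)\chi_C=c .
\]
We call $M=3N+\delta$ its \emph{volume}. For $0<c<M$, this is precisely a completely regular code with intersection array $\{M-c;c\}$ and eigenvalue $-\delta$. Equivalently, $\chi_C-c/M$ is an eigenfunction with eigenvalue $-\delta$. The complement of $C$ is an $(M-c,\delta)$-code, and $c$ is additive under disjoint unions. A code in a factor extends to the whole graph, with the same $c$ and $M$, by ignoring the other coordinates.

A map $\sigma$ from the vertices of a graph to an abelian group $G$ \emph{has steps} $S$ if the multiset $\{\sigma(y)-\sigma(x):y\sim x\}$ equals $S$ for every vertex $x$. If maps on the factors of a product are added, their steps add. The map has steps $g\chi_G-\delta\chi_0$ if and only if all its fibers are $(g,\delta)$-codes. In that case the group structure on $G$ is irrelevant, and we speak of a \emph{$(g,\delta)$-partition}. We denote by $\Sh[p,p']$ the homomorphism of $\ZZ_4^2$ sending the two generators to $p$ and $p'$; its steps are $\pm p,\pm p',\pm(p+p')$. We denote by $\langle p\rangle$ a bijection of $K_4$ onto the cyclic group generated by an element $p$ of order $4$. Reduction modulo $2$ maps $\Sh$ to $\FF_4$ with steps $2\chi_{\FF_4^*}$.

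The remaining notions concern $H(N,4)$ with a fixed $\delta$. Let $E$ be the set of the $3N$ words of weight $1$. A \emph{coset} is a set $T=\Phi^{-1}(v)$, where $\Phi$ is an additive map from $\FF_4^N$ to an $\FF_2$-space. Put $\mu_\Phi=\delta\chi_0+\sum_{e\in E}\chi_{\Phi e}$. Then
\begin{equation}\label{e:syn}
\big((A+\delta)\chi_T\big)(x)=\mu_\Phi(\Phi x+v).
\end{equation}
The \emph{depth} of $T$ is $\mu_\Phi(0)=\delta+|E\cap\ker\Phi|$. \emph{Scaling by $g$} means pulling back along the map $\FF_4^{gN}\to\FF_4^N$ that sums $g$ words. It multiplies $c$, $\delta$, the volume, and all depths by $g$.

Let $W$ be an $\FF_2$-space. To \emph{expand by $W$} is to replace each coordinate $j$ by coordinates $(j,w)$, $w\in W$, to replace $\delta$ by some $\delta'$, and to append $(\delta|W|-\delta')/3$ \emph{extra} coordinates. This multiplies the volume by $|W|$. Define $\pi$ by $(\pi x)_j=\sum_w x_{j,w}$. An additive map $\psi$ to $W$ \emph{lifts} the coset $T=\Phi^{-1}(v)$ if
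\begin{equation}\label{e:lift}
\mu_{(\Phi\pi,\psi)}=\mu_\Phi\otimes\chi_W ,
\end{equation}
where the left side is formed with $\delta'$. By \eqref{e:syn}, the coset $T'=\{x:\pi x\in T,\ \psi x=0\}$ then satisfies $(A+\delta')\chi_{T'}=((A+\delta)\chi_T)\circ\pi$. Hence, if a $(c,\delta)$-code is partitioned into cosets and each of them is lifted by its own $\psi$, the union of the cosets $T'$ is a $(c,\delta')$-code.

\section{Construction}

As in \cite{Krotov20}, we pass from Hamming graphs to Doob graphs through a quotient common to $H(4,4)$, $D(1,2)$, and $D(2,0)$. Together with a few small codes, this is enough for $\delta\le1$. For larger $\delta$, we need codes in $H(N,4)$ that can be partitioned into deep cosets. The method of \cite{FDF} increases the depth by one at a time, treating a perfect matching of the code at each step. The first new ingredient, Lemma~\ref{l:poly}, treats all edges of the code at once. The second, Lemma~\ref{l:round}, rounds a constant function by subtracting eigenfunctions whose level sets are made of deep cosets.

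\subsection{Multipartite quotients}

If $W$ is an $\FF_2$-space of order at least $4$, we regard it as a field and fix an additive embedding $\iota:\FF_4\to W$. For each $z\in\FF_4^*$, the product $\iota(z)w$ runs over $W$ as $w$ does.

The case $Q=4$ of the next lemma is a reformulation of \cite[Lemmas 1 and 3]{Krotov20}. Maps of this kind, for various $Q$, are studied in \cite{Bespalov} as multipartite colorings.

\begin{lemma}\label{l:multi}
Let $W$ be an $\FF_2$-space of order $Q\ge4$. Let $2m+n=Q$, where $m$ is even if $Q=8$. Then $D(m,n)$ has a map to $\FF_4\times W$ with steps $\chi_{\FF_4^*\times W}$.
\end{lemma}
\begin{proof}
For $m=0$, index the coordinates by $W$ and take $x\mapsto(\sum x_w,\sum\iota(x_w)w)$. In general, it suffices to find four groups of $Q$ cells each, partitioning the vertex set, such that every vertex has exactly one neighbor in each cell of the other three groups. Consider the sums of the following maps.
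\[
\begin{array}{l|l|l|l}
\text{graph}&\text{target}&\text{maps}&\text{subgroup}\\\hline
D(2,0)&\ZZ_4^2&\Sh[10,01],\ \Sh[12,23]&2\ZZ_4^2\\
D(1,2)&\ZZ_4^2&\Sh[10,01],\ \langle12\rangle,\ \langle21\rangle&\{00,13,22,31\}\\
D(4,0)&\ZZ_4^2\times\ZZ_2&\Sh[100,010],\ \Sh[101,031],\ \Sh[120,211],\ \Sh[121,230]&2\ZZ_4^2\times\ZZ_2\\
D(2,4)&\ZZ_4^3&\Sh[102,012],\ \Sh[123,213],\ \langle100\rangle,\ \langle010\rangle,\ \langle121\rangle,\ \langle211\rangle&\{00,13,22,31\}\times\ZZ_4
\end{array}
\]
In every row, the groups correspond to the cosets of the listed subgroup. In the first three rows, the steps are exactly the elements outside the subgroup, and the cells are the fibers. In the last row, each coset of $\{00\}\times\ZZ_4$ outside the subgroup contains two steps, which differ by $002$. There the cell of a vertex with image $(v_1,v_2,v_3)$ is determined by $(v_1,v_2,\lfloor v_3/2\rfloor)$.

For $Q\ge16$, write $W=\FF_4\times W'$ and split the graph into factors of diameter $4$ indexed by $a\in W'$. If $(u_a,w_a)$ are the maps of these factors to $\FF_4\times\FF_4$, take the sum of the maps $(u_a,w_a,\iota(u_a)a)$.
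\end{proof}

\begin{lemma}\label{l:transfer}
Let $\delta\ge0$, let $Q\ge4$ be a power of $4$, and let $f:\FF_4^N\to\{0,1,\dots,Q\}$ satisfy $(A+\delta)f=c$. Then every Doob graph of degree $Q(3N+\delta)-\delta$ has a $(c,\delta)$-code.
\end{lemma}
\begin{proof}
A Doob graph of diameter $4N+\delta$ splits into $N$ factors of diameter $4$ and a factor of diameter $\delta$. The last one maps to $\FF_4$ with steps $\delta\chi_{\FF_4^*}$. By Lemma~\ref{l:multi}, the graph has a map $(\pi,w)$ to $\FF_4^N\times\FF_4$ with steps $\chi_{E\times\FF_4}+\delta\chi_{\{0\}\times\FF_4^*}$. Fix a bijection $\nu:\FF_4\to\{0,1,2,3\}$ and put
\[
f'(x)=\big\lfloor\big(f(\pi x)+\nu(w(x))\big)/4\big\rfloor .
\]
Since $\sum_{i=0}^3\lfloor(k+i)/4\rfloor=k$, we have $(A+\delta)f'=c$. Moreover, $0\le f'\le Q/4$. Apply this step $\log_4Q$ times, choosing a Hamming graph at every step but the last.
\end{proof}

\subsection{Partitions and the case $\delta\le1$}

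\begin{lemma}\label{l:part}
Let $g\ge2$, $s\ge2$, and $\delta=g2^s-3N\le\max(1,g-6)$. Then every Doob graph of diameter $N$ has a $(g,\delta)$-partition, which has $2^s$ cells.
\end{lemma}
\begin{proof}
Call a triple $(g,s,N)$ \emph{good} if the conclusion holds. We use three rules. If $(g,s,N)$ and $(g',s,N')$ are good and $N'$ is even, then $(g+g',s,N+N')$ is good, by adding maps. If $(g,s,N)$ is good, then so is $(g,s,N+2)$, and so is $(g,s,N+1)$ when $N$ is even. If $(g,s+1,N)$ is good, then so is $(2g,s,N)$, by merging cells. Assume first that $\delta\le1$.

\emph{The case $g=2$.} The triple $(2,2,2)$ is good, which settles $s=2$. A graph of diameter $5$ is a product of $K_4$ and a graph of diameter $4$, so Lemma~\ref{l:multi} shows that $(1,4,5)$ is good. Hence $(2,3,5)$ is good. A graph of diameter $6$ either has a factor of diameter $5$ or is $D(3,0)$. For $D(3,0)$, take the sum of $\Sh[10,00]$, $\Sh[11,00]$, $\Sh[20,01]$ in $\ZZ_4\times\ZZ_2$. This settles $s=3$.

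To pass from $s$ to $s+2$, split off a factor of diameter $2^{s+1}$. It has a map to $\FF_4\times\FF_2^s$ with steps $2\chi_{\FF_4^*\times\FF_2^s}$: for $s=2$, apply Lemma~\ref{l:multi} to each of its halves, and for $s\ge3$, apply it with $Q=2^{s+1}$ and drop one bit. The remaining factor has the same $\delta$ for the parameter $s$. Add its map to $\{0\}\times\FF_2^s$ given by induction.

\emph{The case $g=3$.} It suffices to show that $(3,s,2^s)$ is good. Lemma~\ref{l:multi}, followed by the projection to $W$, covers all graphs except $D(1,6)$ and $D(3,2)$. For $D(1,6)$, map $\Sh$ onto $\FF_4\times\{0\}\subset\FF_4\times\FF_2$. Map the six copies of $K_4$ additively, with steps $\{(h,0),(0,1),(h,1)\}$ and $\{(0,0),(h,1),(h,1)\}$, $h\in\FF_4^*$. For $D(3,2)$, work in $\ZZ_4\times\ZZ_2$ with $\Sh[10,11]$, $\Sh[10,10]$, $\Sh[11,00]$, and two copies of $K_4$ with steps $\{20,21,01\}$ and $\{00,01,01\}$. In both cases every element occurs three times.

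The case $g=4$ follows from $g=2$ by merging. Adding $(3,s,2^s)$ increases $g$ by $3$ and preserves $\delta$, which gives all $g$.

Finally, let $2\le\delta\le g-6$. The triple $(6,s,2(2^s-1))$ is good, with $\delta=6$. Indeed, index factors of diameter $2$ by $a\in\FF_{2^s}^*$, map each of them to $\FF_4$ with steps $2\chi_{\FF_4^*}$, and compose with $z\mapsto\iota(z)a$. Subtracting this triple $\lceil(\delta-1)/6\rceil$ times leads to $\delta\le1$ and $g\ge2$.
\end{proof}

\begin{lemma}\label{l:two}
Let $M\ge8$ be a power of $2$, let $\delta=M-3N\le1$, and let $2\le c\le M-2$. Then every Doob graph of diameter $N$ has a $(c,\delta)$-code.
\end{lemma}
\begin{proof}
We prove more: for each $c\in I_M=\{0,2,3,\dots,M-2,M\}$, there is a \emph{uniform family}, that is, a list of $M$ such codes covering every vertex exactly $c$ times. Uniform families extend from a factor to the whole graph, and complements take care of $M-c$. A $(g,\delta)$-partition gives a uniform family whenever $g\mid c$: take all cyclic intervals of $c/g$ cells, each $g$ times. By Lemma~\ref{l:part}, only odd $c$ need attention.

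For $M=8$, the graph has a factor $\Sh$ or $H(3,4)$, and we need $c=3$. For $M=16$, it either has a factor of diameter $5$, where $(1,4,5)$ applies, or has a factor $D(3,0)$, where we need $c=3,5,7$.

In $\Sh$, the set $\{00,10,22,23,02,31\}$ is a $(3,2)$-code, as one checks directly. Its translates by $\{0,1\}\times\ZZ_4$ form a uniform family.

In $H(3,4)$ and $D(3,0)$, each of the three factors will supply a bit $a_i$; indices are taken modulo $3$. For $t\in\{0\}\times\FF_2^2$, put $\alpha_i=(-1)^{a_i+t_i}$ and partition the vertices into
\[
X_i=\{\alpha_i=1,\ \alpha_{i+1}=-1\}\quad(i=1,2,3),\qquad Y=\{\alpha_1=\alpha_2=\alpha_3\}.
\]
Then $4\chi_Y=1+\sum_i\alpha_i\alpha_{i+1}$, and each vertex lies in $Y$ for exactly one of the four values of $t$.

In $H(3,4)$, write the $i$th symbol as two bits $(a_i,p_i)$. For $\beta\in\FF_2$, the indicator of $\bigcup_i\big(X_i\cap\{p_i+p_{i+1}=\beta\}\big)$ is $3/8$ plus a combination of characters involving exactly two coordinates. These have eigenvalue $1$. The eight choices of $(t,\beta)$ give a uniform family with $c=3$.

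In $D(3,0)$, attach to a vertex $(x',x'')$ of $\Sh$ the bits $a=x'\bmod2$, $p=\lfloor x'/2\rfloor$, $r=x''\bmod2$. For any function $\varphi$, the function $\varphi(a)(-1)^p$ has eigenvalue $2$ on $\Sh$. The functions $(-1)^a$, $\varphi(a)(-1)^r$, and $\varphi(a)(-1)^{p+r}$ have eigenvalue $-2$. Define
\begin{align*}
C&=\textstyle\bigcup_i\big(X_i\cap\{p_i+r_{i+1}+p_{i+2}=\beta,\ \ r_i+p_{i+1}+p_{i+2}=\beta'\}\big),\\
C'&=Y\cap\{p_1+p_2+r_3=\beta\}.
\end{align*}
Expanding the conditions on $p_i$ and $r_i$ into characters, we see that $\chi_C-3/16$, $\chi_{C'}-2/16$, and $\chi_Y-4/16$ have eigenvalue $2$. As $(t,\beta,\beta')$ varies, the sets $C$, $C\cup C'$, and $C\cup Y$ form uniform families with $c=3$, $5$, and $7$.

Now we pass from $M$ to $4M$. Split off a factor $\Lambda$ of diameter $M$. If $M=8$, the whole diameter is at least $11$, so $\Lambda$ can be chosen with an even number of copies of $\Sh$. Let $(u,w):\Lambda\to\FF_4\times W$ be the map from Lemma~\ref{l:multi}. Every $c\in I_{4M}$ is a sum $\sum_{z\in\FF_4}c_z$ with $c_z\in I_M$. Let $(C^z_v)_{v\in W}$ be a uniform family with parameter $c_z$ in the remaining factor. For $(u_0,w_0)\in\FF_4\times W$, take
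\[
\{(x,y):x\in\Lambda,\ y\in C^{u(x)+u_0}_{w(x)+w_0}\}.
\]
When $A+\delta$ is applied at $(x,y)$, the second factor together with $\delta$ contributes $c_{u(x)+u_0}$. By uniformity, $\Lambda$ contributes the other three summands. So these $4M$ sets are $(c,\delta)$-codes, and they cover each vertex $c$ times.
\end{proof}

\subsection{Codes made of deep cosets}

We use a theorem of M.~Hall \cite{Hall}: if $Q$ elements of an abelian group of order $Q$, not necessarily distinct, sum to zero, then they are the termwise differences of two enumerations of the group.

\begin{lemma}\label{l:unfold}
Let $\delta_0,\delta\ge1$. Suppose that a $(c,\delta_0)$-code of volume $M$ in a graph $H(N,4)$ is partitioned into cosets of depth at least $\max(\delta,2)$. Let $Q\ge32$ be a power of $2$ with $\delta_0Q\ge\delta$ and $\delta_0Q\equiv\delta\pmod3$. Then there is a $(c,\delta)$-code of volume $QM$ in a quaternary Hamming graph.
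\end{lemma}
\begin{proof}
Expand by a space $W$ of order $Q$. We have to lift a coset $\Phi^{-1}(v)$ of depth $e\ge\max(\delta,2)$. Let $k_2$ and $k_4$ be the numbers of coordinates on which $\Phi$ has a kernel of order $2$ and $4$, respectively, so that $e=\delta_0+k_2+3k_4$. We define $\psi$ separately on each new coordinate.
\begin{itemize}
\item If $\Phi$ is injective on the coordinate $j$, let $\psi$ act on $(j,w)$ by $z\mapsto\iota(z)w$.
\item Suppose that the kernel on $j$ is $\{0,h\}$. By Hall's theorem, the $Q$ values of $\psi$ at $h$ on the coordinates $(j,w)$ can be any multiset with sum zero, while the values at each of the other two nonzero symbols run over $W$.
\item On each of the remaining coordinates, including the extra ones, the three values of $\psi$ can be any triple with sum zero.
\end{itemize}
Thus \eqref{e:lift} holds if we can partition $X=e\chi_W-\delta\chi_0$ into $k_2$ zero-sum multisets of size $Q$ and zero-sum triples. The number of triples is then right automatically. Choose $p_0\in\{1,2\}$ with $2p_0\equiv Q\pmod3$. We form each large multiset from $p_0$ \emph{pairs} $\{v,v\}$ and some triples. It remains to partition $X$ into triples and exactly $p=p_0k_2\le2e$ pairs. Note that $|X|\equiv2p\pmod3$.

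For a space $W_1$ of order at least $4$, the set $\FF_4^*\times W_1$ is partitioned into the triples $\{(z,\iota(z)w):z\ne0\}$. By iteration, $W\setminus W_0$ is partitioned into triples for some subspace $W_0$ of order $4$ or $8$. Use this partition $e$ times. If $|W_0|=4$, then $W_0^*$ is a triple. If $|W_0|=8$, then three copies of $W_0^*$ form the seven lines of the Fano plane, and two copies form a pair $\{v,v\}$ and the four lines missing $v$. Since $e\ge2$, the nonzero part of $X$ splits into triples and at most two pairs. The zeros split into triples and at most two singletons.

Two equal triples can be \emph{converted} into three pairs. Join each singleton to a pair, after one conversion if there are too few pairs. We are left with $p'\le2$ pairs, and $p'\equiv p\pmod3$. Another $(p-p')/3$ conversions finish the partition. In total we need at most $1+2e/3$ conversions, and at least $\lfloor e/2\rfloor(Q-8)/3\ge8\lfloor e/2\rfloor$ are available.
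\end{proof}

The next two lemmas use the following additive maps $\FF_4\to\FF_4$. Put $\kappa(z)=\xi^2(z+z^2)$; its values on $\FF_4^*$ are $0,\xi^2,\xi^2$. For $h\in\FF_4^*$, define four maps $\lambda^h_w$, $w\in\FF_4$, by letting their values at the two elements outside $\{0,h\}$ be $(0,1)$, $(1,\xi^2)$, $(\xi^2,\xi)$, $(\xi,0)$. Then
\begin{equation}\label{e:gadget}
\lambda^h_w(z)\text{ runs over }\FF_4\text{ if }z\notin\{0,h\},\qquad\lambda^h_w(h)\text{ runs over }1,1,\xi,\xi .
\end{equation}
We start with a quaternary version of the recursion from \cite{FDF}.

\begin{lemma}\label{l:exp}
For every $c\ge1$, some $H(N,4)$ has a $(c,1)$-code whose volume is a power of $4$ and which is partitioned into cosets of depth $c$.
\end{lemma}
\begin{proof}
For $k=0,\dots,c-1$, we construct a $(c,1)$-code that induces a bipartite graph and is invariant under adding $k$ distinct words of weight $1$. Each codeword has $c-1$ neighbors in the code. They differ from it in distinct coordinates, because there are no triangles. For $k=c-1$, the cosets of the span of these words are as required.

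For $k=0$, take the check map of the quaternary Hamming code with $c$ check symbols, and the preimage of the standard basis of $\FF_4^c$. The differences of basis vectors are pairwise nonproportional, so the edges of the code have at most one direction in each coordinate. An additive functional equal to $1$ on all these directions is a proper $2$-coloring.

Let $C$ be the code for some $k<c-1$, and let $Z$ be the additive span of its $k$ words. Choose a complement of $Z$ that is a product of subgroups of the coordinates. The codewords in this complement induce a regular bipartite graph of positive degree. Translating a perfect matching of this graph by $Z$, we get a $Z$-invariant perfect matching of $C$.

Expand by $\FF_4$ with $\delta'=1$; there is one extra coordinate $x_0$. A matching edge with direction $h$ in the coordinate $i$ is a coset of depth $2$. By \eqref{e:gadget}, it is lifted by
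\[
\psi(x)=\sum_{j\ne i}\sum_wwx_{j,w}+\sum_w\lambda^h_w(x_{i,w})+\kappa(x_0),
\]
since the values $1,1,\xi,\xi$, the values $0,\xi^2,\xi^2$, and the zero contributed by $\delta'$ cover $\FF_4$ twice. The resulting $(c,1)$-code is invariant under the $k$ old words, placed in the coordinates $(j,0)$, and under adding $1$ to $x_0$. Each of its edges either projects to an edge of $C$ or adds $1$ to $x_0$. So it is again bipartite.
\end{proof}

Lemmas~\ref{l:unfold} and~\ref{l:exp} give the following.

\begin{corollary}\label{c:base}
Let $c\ge2$ and $1\le\delta\le c$. For every sufficiently large power $M$ of $2$ with $M\equiv\delta\pmod3$, the graph $H((M-\delta)/3,4)$ has a $(c,\delta)$-code.
\end{corollary}

We use this corollary only for bounded $c$, as a starting point for the two main constructions.

\begin{lemma}\label{l:poly}
For every $\varepsilon>0$ there is $K$ with the following property. For every $c\ge1$, some $H(N,4)$ has a $(c,\delta_0)$-code with $\delta_0\ge1$ whose volume is a power of $2$ not exceeding $Kc^{8+\varepsilon}$ and which is partitioned into cosets of depth $c$.
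\end{lemma}
\begin{proof}
Fix $d\equiv1\pmod3$ with $d\ge4$ and $6(d+1)/(d-2)\le6+\varepsilon$. Implied constants depend only on $d$. By Lemma~\ref{l:exp}, we may assume that $c>d$, and we shall take $\delta_0=d$.

\emph{Step 1: a small quotient.} By Corollary~\ref{c:base}, a fixed graph $H(N_0,4)$, with $3N_0+d$ a power of $2$, has a $(c',d)$-code for each $c'$ with $d\le c'<2d$. Write $c$ as a sum of such numbers $c'$, and list the words of the corresponding codes as $u_1,\dots,u_R$, with repetitions. Then $R=O(c)$ and $(A+d)\sum_k\chi_{u_k}=c$.

Let $r=O(c)$ be an odd power of $2$ with $r+1\ge3R$, and let $W=\FF_{r^2}$. The group $\{x\in W:x^{r+1}=1\}$ contains $\FF_4^*$. Choose $\sigma_1,\dots,\sigma_R$ in distinct cosets of $\FF_4^*$ in this group, as for the double-error-correcting codes of \cite{DZ}. The sums $\sigma_k+\sigma_l$, $k<l$, are nonzero and pairwise nonproportional over $\FF_4$. Indeed, suppose that $\sigma_k+\sigma_l=x+y$ with $x=z\sigma_{k'}$, $y=z\sigma_{l'}$, $z\in\FF_4^*$. Raising to the power $r$ gives $\sigma_k\sigma_l=xy$. So $\{\sigma_k,\sigma_l\}=\{x,y\}$, and the two pairs of indices coincide.

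Put $V=\FF_4^{N_0}\times W$ and $U=\{(u_k,\sigma_k):1\le k\le R\}$. Let $v_1,v_2,\dots$ be the list of the vectors $(e_i,w)$, where $e_i$ is a standard basis vector and $w\in W$, followed by $d$ copies of $(0,w)$ for one $w$ from each coset of $\FF_4^*$ in $W^*$. Then
\begin{equation}\label{e:mu}
\mu:=d\chi_0+\sum_j\sum_{z\in\FF_4^*}\chi_{zv_j}=(d\chi_0+\chi_E)\otimes\chi_W,\qquad\sum_{t\in U}\mu(v+t)=c\quad(v\in V).
\end{equation}
For each $j$, at most one pair $\{t,t'\}\subset U$ has $t+t'\in\FF_4^*v_j$. If there is one, rescale $v_j$ so that $v_j=t+t'$, call $j$ an \emph{edge}, and write $t,t'\in j$. Since $\mu(0)=d$, equation \eqref{e:mu} with $v\in U$ shows that every $t\in U$ lies in exactly $c-d$ edges. The total number $J$ of edges is $O(c^2)$.

\emph{Step 2: subspaces in general position.} Let $q$ be a power of $4$ such that
\[
q\ge R,\qquad q^3\big(3J/(q-1)\big)^{d+1}<1,\qquad q=O\big(c^{2(d+1)/(d-2)}\big).
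\]
In $Y=\FF_q^3$, give each $t\in U$ the subspace $L_t=\FF_q(1,\tau_t,\tau_t^2)$, with distinct $\tau_t$. Any three of these subspaces span $Y$. For an edge $j$ with ends $t,t'$, put $P_j=L_t+L_{t'}$ and choose $g_j\in Y\setminus P_j$ uniformly and independently. A given point lies in $P_j+\FF_4^*g_j$ with probability at most $3/(q-1)$. By the union bound, we can fix the $g_j$ so that no point lies in more than $d$ of these sets.

Consider the Hamming graph with coordinates $(j,y)$, for all $j$ and all $y\in Y$, and with $d$ further coordinates for each class $\FF_4^*y$, $y\in Y^*$. The \emph{standard map} to $V\times Y$ acts on $(j,y)$ by $z\mapsto(zv_j,zy)$, and on a further coordinate by $z\mapsto(0,zy)$, where $y$ is a chosen representative of the class. With $\delta=d$, its multiset is $\mu\otimes\chi_Y$. The volume is $(3N_0+d)r^2q^3=O(c^{8+\varepsilon})$. By the choice of the $g_j$, we can \emph{reserve} for each edge $j$ and each $p\in P_j$ a further coordinate of the class of $p+g_j$, using no coordinate twice. For this coordinate we choose the representative $p+g_j$.

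\emph{Step 3: the check maps.} Define $\Phi$ by changing the standard map, for every edge $j$, $p\in P_j$, and $w\in\FF_4$, to
\begin{align*}
z&\mapsto(zv_j,\ zp+\lambda^1_w(z)g_j)&&\text{on the coordinate }(j,p+wg_j),\\
z&\mapsto(0,\ zp+\kappa(z)g_j)&&\text{on the coordinate reserved for }j\text{ and }p.
\end{align*}
By \eqref{e:gadget}, the changes made for $j$ add $(\chi_0-\chi_{v_j})\otimes\varphi_j$ to the multiset, where
\[
\varphi_j=\chi_{P_j}+\chi_{P_j+\xi^2g_j}-\chi_{P_j+g_j}-\chi_{P_j+\xi g_j}.
\]
Each change adds to the standard map a term $(0,\eta(z)g_j)$, where $\eta:\FF_4\to\FF_4$ is additive and does not depend on $p$.

For $t\in U$, define $\Phi_t$ in the same way, with one exception. If $t\notin j$, then $Y=P_j\oplus L_t$, and in the added term we replace $g_j$ by its component in $P_j$. For such $j$ and fixed $z$ and $w$, the images fill the same coset of $P_j$ as under the standard map when $p$ runs over $P_j$. So these edges do not affect the multiset, and we have
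\[
\Phi_t\equiv\Phi\pmod{\{0\}\times L_t},\qquad\mu_{\Phi_t}=\mu\otimes\chi_Y+\sum_{j\ni t}(\chi_0-\chi_{v_j})\otimes\varphi_j .
\]
The function $\mu_{\Phi_t}$ is invariant under $\{0\}\times L_t$, because $L_t\subset P_j$ whenever $t\in j$.

\emph{Step 4: the code.} Put $C_t=\Phi_t^{-1}(t,0)$. These sets are disjoint, since all the $\Phi_t$ have the same $V$-component. Their depth is $\mu_{\Phi_t}(0)=d+(c-d)=c$. Let $\Phi x=(v,y)$. By \eqref{e:syn} and the invariance just noted, $((A+d)\chi_{C_t})(x)=\mu_{\Phi_t}(v+t,y)$. Summing over $t$ and using \eqref{e:mu}, we get
\[
c+\sum_{\text{edges }j}\varphi_j(y)\sum_{t\in j}(\chi_0-\chi_{v_j})(v+t).
\]
Each inner sum vanishes, because the ends of $j$ differ by $v_j$. Hence $\bigcup_tC_t$ is a $(c,d)$-code.
\end{proof}

\subsection{Rounding a constant function}

\begin{lemma}\label{l:round}
For every integer $d\ge2$ there is $K$ with the following property. If $M$ is a power of $2$ and $K\le c\le M/2$, then there are a power $Q\ge4$ of $4$, an integer $\delta\ge c^{(d-1)/(d+1)}/K$, and a function $f:\FF_4^N\to\{0,\dots,Q\}$ such that $Q(3N+\delta)=M$ and $(A+\delta)f=c$.
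\end{lemma}
\begin{proof}
Put $q=4^{d^2}$ and $r=4^{d^2-d}$, so that $r^d=q^{d-1}$ and $q/r\ge4d$. Choose $\delta_0\in\{d,d+1,d+2\}$ with $\delta_0\equiv M\pmod3$. By Corollary~\ref{c:base}, there are a $(\delta_0,\delta_0)$-code $C$ and a $(\delta_0+1,\delta_0)$-code $C'$ in a graph $H(N_0,4)$, where $M_0=3N_0+\delta_0$ is a power of $2$ bounded in terms of $d$. Write $c=kM_0+k'$ with $0\le k'<M_0$. The function $f_0=k+k'(\chi_{C'}-\chi_C)$ satisfies $(A+\delta_0)f_0=c$ and $|f_0-c/M_0|\le M_0$.

Put $\delta_{i+1}=\delta_0r^i$, and let $H(N_{i+1},4)$ be the expansion of $H(N_i,4)$ by $\FF_q$ in which $\delta_i$ is replaced by $\delta_{i+1}$. For any function $\varphi$, we have $(A+\delta_{i+1})(\varphi\circ\pi)=q((A+\delta_i)\varphi)\circ\pi$. We construct functions $f_i$ on $H(N_i,4)$ such that:
\begin{itemize}
\item[(i)] $(A+\delta_i)f_i=cq^i$;
\item[(ii)] $f_i$ is a sum of at most $4^{N_0}2^{di}$ terms $aq^\ell\chi_T$, where $a\in\ZZ$, the \emph{level} $\ell$ is at least $i$, and $T$ is a coset of an $\FF_4$-subspace, of depth at least $\delta_0r^\ell q^{i-\ell}$.
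\end{itemize}
For $f_0$, use single vertices and $\ell=0$.

Call a coordinate \emph{free} in $T$ if $T$ is invariant under all changes of that coordinate. The depth of $T$ is $\delta_i$ plus three times the number of free coordinates. The coset $T'=\pi^{-1}(T)$ has $q$ times the depth of $T$. So the terms of level $\ell>i$ still satisfy (ii) after they are pulled back.

Consider a term $aq^i\chi_T$ of level $i$, and let $e\ge\delta_0r^i=\delta_{i+1}$ be the depth of $T$. Then $T'$ has $(qe-\delta_{i+1})/3$ free coordinates. Arrange them into $e$ groups of size $(q-1)/3$, with $(e-\delta_{i+1})/3$ coordinates left over. Label the coordinates of each group by representatives of $\FF_q^*/\FF_4^*$. Distribute the groups among $d$ classes, each with at least $\lfloor e/d\rfloor\ge1$ groups. Let $z_l(x)\in\FF_q$ be the sum, over the coordinates of the $l$th class, of the label times the symbol of $x$. To $z_1$, add also $\sum_wwx_{j,w}$ for every $j$ that is not free in $T$. Define
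\[
G=\chi_{T'}\prod_{l=1}^d\big(1-q\chi_{\{z_l=0\}}\big).
\]
Each factor of the product sums to zero as $z_l$ runs over $\FF_q$. Therefore, in $AG$, the coordinates over a nonfree $j$ together contribute $0$, each group contributes $-G$, and each leftover coordinate contributes $3G$. It follows that $(A+\delta_{i+1})G=0$.

Let $a'\in\{0,\dots,q-1\}$ be the residue of $a$ modulo $q$. Obtain $f_{i+1}$ from $f_i\circ\pi$ by subtracting $a'q^iG$ for every term of level $i$. Then (i) holds. After expanding the product, such a term is replaced by $2^d$ terms supported on the cosets $T_I=\{x\in T':z_l(x)=0\text{ for }l\in I\}$, $I\subseteq\{1,\dots,d\}$. We check (ii) for them.
\begin{itemize}
\item For $I=\emptyset$, the coefficient is $(a-a')q^i$, the level is $i+1$, and the depth is $qe\ge\delta_0r^{i+1}$.
\item For $0<|I|<d$, the level is $i+|I|$. Some whole class remains free, so the depth is at least $(q-1)\lfloor e/d\rfloor\ge qe/(4d)\ge\delta_0r^{i+1}$. This is at least the required $\delta_0r^{i+|I|}q^{1-|I|}$.
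\item For $|I|=d$, the level is $i+d$, and the depth is at least $\delta_{i+1}=\delta_0r^{i+d}q^{1-d}$.
\end{itemize}

Since $|a'q^iG|\le q^{i+1+d}$, there is a constant $K_1\ge2$, depending only on $d$, such that $|f_i-c/M_0|\le K_1(2^dq)^i$ for all $i$. Take the largest $S$ with $K_1(2^dq)^S\le c/M_0$; if $K$ is large, then $S\ge1$. Now $0\le f_S\le M/M_0$. By (ii), $f=f_S/q^S$ is integer-valued. Its values lie between $0$ and $Q=M/(M_0q^S)$. This number is at least $4$, and it is a power of $4$ because $M\equiv M_0\pmod3$. By (i), $(A+\delta_S)f=c$. Finally, $2^dq\le q^{1+1/d}$, so the maximality of $S$ gives
\[
\delta_S\ge q^{S(d-1)/d}/r\ge c^{(d-1)/(d+1)}/K
\]
for a suitable $K$.
\end{proof}

\subsection{Main theorem}

By passing to the complement, we may assume that $b\ge c$.

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there is a constant $K$ such that the following holds. Let $b\ge c\ge1$ and $m,n\ge0$ be integers, and put $\delta=b+c-6m-3n$. Assume one of the following:
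\begin{itemize}
\item[(a)] $\delta\le1$;
\item[(b)] $\delta\ge2$ and $b+c\ge K\delta^{9+\varepsilon}$;
\item[(c)] $\delta\ge2$ and $c\ge K\delta^{1+\varepsilon}$.
\end{itemize}
Then $D(m,n)$ has a completely regular code with covering radius $1$ and intersection array $\{b;c\}$ if and only if
\begin{itemize}
\item[(1)] $4$ divides $b+c$, and $(b+c)/\gcd(b,c)$ is a power of $2$;
\item[(2)] $b\le6m+3n$;
\item[(3)] if $c=1$, then $b+1$ is a power of $4$ and $n\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $M=b+c$ and $N=2m+n$.

The necessity is known \cite{Bespalov} and does not need (a)--(c). The number $3N-M$ must be an eigenvalue, and the size $c4^N/M$ of the code must be an integer. This gives (1), and (2) is obvious. If $c=1$, a common neighbor of two codewords is a codeword. Neighborhoods in $\Sh$ and $K_4$ are connected, so in each factor either all or none of the neighbors of a codeword belong to the code. Thus $b=6m'+3n'$ with $n'\le n$. Together with (1), this gives (3).

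For the sufficiency, write $M=g2^s$ with $g$ odd. By (1) and (2), we have $s\ge2$, $g\mid c$, and $\delta\le c\le M/2$. If $g\ge3$ and $\delta\le\max(1,g-6)$, take the union of $c/g$ cells of the partition from Lemma~\ref{l:part}. So we may assume that $g=1$ in case (a), and that $g\le\delta+5\le4\delta$ in cases (b) and (c).

(a) For $c\ge2$ and $M\ge8$, apply Lemma~\ref{l:two}. For $b=c=2$, take two vertices in a factor $K_4$, or $\{0,1\}\times\ZZ_4$ in a factor $\Sh$. Let $c=1$ and $M=4^k$. By (3), the graph has a factor that is the product of $K_4$ and of graphs of diameters $4,16,\dots,M/4$. The identity map of $K_4$ and the maps from Lemma~\ref{l:multi} add up to a map to $\FF_4^k$ whose steps are all the nonzero vectors. Any of its fibers gives the required code.

(b) Let $\gamma$ be the least number of the form $g2^i$, $i\ge0$, that is at least $\delta+6$. Then $\gamma\le7\delta$. Write $c=c_1+k\gamma$ with $k\ge0$ and $\delta\le c_1<\delta+\gamma$; note that $g\mid c_1$. Apply Lemma~\ref{l:poly} to $c_1/g$ and scale by $g$. We get a code partitioned into cosets of depth $c_1$, with volume $M'=g2^{s'}=O(\delta^{8+\varepsilon})$. If $K$ is large, then $Q=M/(4M')$ is a power of $2$ and $Q\ge\max(32,\delta)$. The congruence in Lemma~\ref{l:unfold} holds because $M/4\equiv\delta\pmod3$. So there is a $(c_1,\delta)$-code $C_1$ in $H(N_1,4)$, where $3N_1+\delta=M/4$.

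For large $K$, Lemma~\ref{l:part} also gives a $(\gamma,\delta)$-partition of $H(N_1,4)$ into $M/(4\gamma)$ cells. Since $k\gamma\le M/2$, we can choose $k$ cells, using none more than twice. The sum $f$ of their indicators and $\chi_{C_1}$ satisfies $0\le f\le3$ and $(A+\delta)f=c$. Apply Lemma~\ref{l:transfer} with $Q=4$.

(c) Fix $d\ge2$ with $(d+1)/(d-1)\le1+\varepsilon$, and let $K'$ be the corresponding constant of Lemma~\ref{l:round}. If $K$ is large, then $c/g\ge K/4\ge K'$, and that lemma applies to $c/g$ and $2^s$. Scale the resulting function by $g$. We get a function $f$ with values in $\{0,\dots,Q\}$ and $(A+\delta')f=c$, where the volume is $M/Q$ and
\[
\delta'\ge c^{(d-1)/(d+1)}/K'\ge\delta,\qquad\delta'\equiv M/Q\equiv\delta\pmod3 .
\]
Append $(\delta'-\delta)/3$ coordinates on which $f$ does not depend, and apply Lemma~\ref{l:transfer}.
\end{proof}

The case $c=\delta=1$ is the theorem of \cite{Krotov20}, and the case $\delta=1$ is the characterization of multifold perfect codes from \cite{Bespalov}. Since (2) means $\delta\le c$, we also obtain a statement with no assumption on the graph.

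\begin{corollary}
If $b\ge c$ and $b\ge Kc^{9+\varepsilon}$, then conditions (1)--(3) are necessary and sufficient for the existence of a code with intersection array $\{b;c\}$ in $D(m,n)$, for all $m$ and $n$.
\end{corollary}

\section{Concluding remarks}

\begin{remark}[sharpness and the remaining parameters]\label{r:open}
Conditions (1)--(3) are not sufficient in general. They hold for the array $\{5g;3g\}$ in every Doob graph of diameter $2g$, where $\delta=2g$ and the eigenvalue is the least one. An eigenfunction with the least eigenvalue sums to zero on every fiber of a factor $K_4$. So, if $n>0$, each such fiber would contain $3/2$ codewords. For $g=1$, this shows that (a) cannot be extended to $\delta=2$. For large $g$, it shows that the exponents in (b) and (c) cannot be less than $1$.

The theorem leaves open only parameters with
\[
2\le\delta\le c<K\delta^{1+\varepsilon},\qquad b+c<K\delta^{9+\varepsilon},
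\]
and there are finitely many of them for each $\delta$. The natural goal would be to replace (b) and (c) by the single assumption $b+c\ge K\delta$. We can neither prove nor disprove this. We have no reason to think that the exponent $9$ is optimal. Our constant $K$ is effective but very large, so (b) and (c) do not decide any small open case.
\end{remark}

\begin{remark}[binary orthogonal arrays]\label{r:binary}
Lemma~\ref{l:poly} also shows that the binary cube of dimension $n=2^s-c$ has a code with intersection array $\{n;c\}$ whenever $n\ge Kc^{9+\varepsilon}$. Such a code is an orthogonal array $\mathrm{OA}(c2^{n-s},n,2,2^{s-1}-1)$ attaining the Friedman bound \cite{Friedman,BKMTV}.

To see this, pull the code of that lemma back to $\FF_2^{3N}$ by the additive map that sends the unit vectors bijectively to $E$. The multisets $\mu_\Phi$ do not change. Let $W$ have order $Q=2^s/(3N+\delta_0)\ge c$. Replace each coordinate by $Q$ coordinates and append $\delta_0Q-c$ more, for a total of $n$. For each coset, exactly $c(Q-1)$ new coordinates are sent to zero by $\Phi\pi$; let the corresponding columns of $\psi$ run $c$ times over $W^*$. In every other block of $Q$ coordinates, let them run once over $W$. Then \eqref{e:lift} holds with $\delta'=c$.
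\end{remark}

\begin{remark}[other alphabets]
The cancellation in Step 4 of Lemma~\ref{l:poly} relies on characteristic $2$: the two ends of an edge form a coset of a subgroup. In odd characteristic $p$, the analogous cancellation would involve $p$ cosets at once. Our method therefore does not answer the question from \cite{BKMTV} about codes with $\theta=-c$ over alphabets of odd prime order.
\end{remark}

\end{document}
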